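\documentclass[oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cfq}{\mathbb{F}_q}
\newcommand{\mbq}{\mathbf{q}}
\newcommand{\nic}{\mathfrak{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\slfq}{\mathbf{SL}(2,\mathbb{F}_q)}
\newcommand{\glfq}{\mathbf{GL}(2,\mathbb{F}_q)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{On commuting conjugates and Nichols algebras over $\slfq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Freyre, Gra\~na and Vendramin on the
conjugacy classes of $\slfq$ that can support a finite dimensional Nichols algebra.
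One non-nilpotent braided commutator replaces the classification of Nichols algebras of
diagonal type and the arithmetic case analysis.
\end{abstract}

\maketitle

\section{Introduction}

In the lifting method \cite{AS}, the classification of finite dimensional pointed Hopf
algebras with a given group of group-likes begins by asking which Yetter-Drinfeld modules
over that group have finite dimensional Nichols algebras. For abelian groups the answer is
Heckenberger's classification \cite{Hec}. For a non-abelian group, a standard way to
discard a module is to take commuting elements of its support, form a subspace of diagonal
type, and check that it is missing from the known lists; see \cite{Gra,AZ,AF}.

Freyre, Gra\~na and Vendramin \cite{FGV1} carried this out for $\slfq$. Their proof uses
the classification in ranks two and three and the exclusion of long cycles from Dynkin
diagrams. It separates the unipotent classes into several cases according to $q$, and for
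$q=3^{2n+1}$ it counts irreducible polynomials by means of an estimate for Euler's
function. The later treatments of these groups and their simple quotients known to us
\cite{FGV2,ACG1,ACG3} also rest on classification results for diagonal type, and the
recent work on Chevalley groups \cite{AC} takes \cite{FGV1} as an input.

We prove the main theorem of \cite{FGV1} with no classification results, root systems or
PBW bases.

\begin{thm*}
Let $q>3$, let $\cC$ be a conjugacy class of $\slfq$, and let $\rho$ be an irreducible
representation of the centralizer of an element of $\cC$. Then
$\dim\nic(\cC,\rho)=\infty$, except possibly when $q$ is odd and $\cC$ is of type
$\cC_2$, $\cC_5$, $\cC_6$, $\cC_7$ or $\cC_8$ in Table~\ref{ta:odd}.
\end{thm*}

The hypothesis $q>3$ is implicit in \cite{FGV1}, where $q=2$ and $q=3$ are discussed
separately. The statement is false for both values, as we recall in
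\S\ref{ss:even} and \S\ref{ss:odd}.

The proof consists of two lemmas. If a braiding of diagonal type has a connected Dynkin
diagram and the product of all entries of its matrix is $1$, then an explicit commutator
is not nilpotent (Lemma~\ref{lem:connected}). Hence a class can be discarded as soon as it
contains a suitable cyclic orbit of commuting elements with product $1$
(Lemma~\ref{lem:orbit}). The saving is that we never have to find out which edges the
diagram has. All non-trivial unipotent classes, in every characteristic, are then settled
by summing a geometric progression.

The commuting elements that we use are those already considered in \cite{FGV1}.
Lemma~\ref{lem:orbit} extends the criteria for real elements of odd order \cite{AZ} and
for the involutions of $\mathbb{A}_4$ \cite{FGV2}. Lemma~\ref{lem:connected} is an
elementary counterpart of two known facts: the sum of the simple roots of an irreducible
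finite root system is a root (see \cite{CH} for Weyl groupoids), and in characteristic
zero a PBW generator with self-braiding $1$ has infinite height \cite{Kha}. The relation
between braided commutators and connected diagrams is also studied in \cite{WWZZ}. None of
these results is used in the proof.

\section{Preliminaries and conventions}

\subsection{Yetter-Drinfeld modules over $kG$}
We fix a finite group $G$ and work over an algebraically closed field $k$ of
characteristic zero. A Yetter-Drinfeld module is a $kG$-module with a grading
$V=\bigoplus_{g\in G}V_g$ such that $h\cdot V_g=V_{hgh^{-1}}$. The simple ones are indexed
by a conjugacy class $\cC$ and an irreducible representation $\rho$ of the centralizer of
a chosen element of $\cC$. For such a module, $V_g\ne0$ exactly when $g\in\cC$, and its
Nichols algebra is denoted by $\nic(\cC,\rho)$.

We need only the following part of the definition of the Nichols algebra \cite{AS}. It is
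a graded Hopf algebra $\nic(V)=k\oplus V\oplus\nic^2(V)\oplus\cdots$ in the category of
Yetter-Drinfeld modules. Thus $G$ acts on it by algebra automorphisms,
$\Delta(v)=v\otimes1+1\otimes v$ for $v\in V$, and $\Delta$ is multiplicative for the
product
\[
(a\otimes b)(a'\otimes b')=a\,(g\cdot a')\otimes bb'
\qquad(b\text{ of $G$-degree }g).
\]

\subsection{Notations}
We write $|g|$ for the order of $g\in G$. A \emph{diagonal family} in $V$ is a non-empty
finite family of linearly independent vectors $v_i\in V_{g_i}$, $i\in I$, such that
$g_i\cdot v_j=\mbq_{ij}v_j$ for some scalars $\mbq_{ij}$. Its \emph{Dynkin diagram} is the
graph on $I$ in which $i\ne j$ are joined when $\mbq_{ij}\mbq_{ji}\ne1$. For
$J\subseteq I$ we put
\[
Q(J)=\prod_{(i,j)\in J\times J}\mbq_{ij}.
\]

We recall the usual skew derivations (cf.\ \cite{MS}). Let $R$ be the graded subalgebra of
$\nic(V)$ generated by a diagonal family. Monomials in the $v_j$ are eigenvectors of every
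$g_i$, so $R\otimes R$ is closed under the product above and
$\Delta(R)\subseteq R\otimes R$. For $u\in R$, write the component of $\Delta(u)$ in
$R\otimes R^1$ as $\sum_i\partial_i(u)\otimes v_i$. The component in $R\otimes R^0$ is
$u\otimes1$, so multiplicativity of $\Delta$ gives
\begin{equation}\label{eq:leibniz}
\partial_i(v_j)=\delta_{ij},\qquad
\partial_i(uw)=u\,\partial_i(w)+\partial_i(u)\,(g_i\cdot w).
\end{equation}
Thus $\partial_i$ sends a monomial to a linear combination of the monomials obtained from
it by erasing one letter $v_i$. In particular,
\begin{equation}\label{eq:action}
\partial_i(g_j\cdot u)=\mbq_{ji}\;g_j\cdot\partial_i(u).
\end{equation}

\subsection{Needed lemmas}

\begin{lem}\label{lem:connected}
If $V$ contains a diagonal family $(v_i)_{i\in I}$ with connected Dynkin diagram and
$Q(I)=1$, then $\dim\nic(V)=\infty$.
\end{lem}

\begin{proof}
Number the vertices $1,\dots,n$ so that each $s>1$ is joined to a smaller vertex, and set
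\[
y_1=v_1,\qquad y_s=v_s\,y_{s-1}-(g_s\cdot y_{s-1})\,v_s\qquad(1<s\le n).
\]
Each monomial of $y_s$ is a product of $v_1,\dots,v_s$ in some order. We claim that
\begin{enumerate}
\item[(a)] $\partial_i(y_s)=0$ for all $i\ne1$;
\item[(b)] $\partial_{i_s}\cdots\partial_{i_1}(y_s)\in k^\times$ for some ordering
$i_1,\dots,i_s$ of $1,\dots,s$ with $i_1=1$.
\end{enumerate}
This is clear for $s=1$. Let $s>1$ and assume the claim for $s-1$. For $t\in k$ and $u$ in
the subalgebra generated by $v_1,\dots,v_{s-1}$, put $[u]_t=v_su-t\,(g_s\cdot u)v_s$. By
\eqref{eq:leibniz} and \eqref{eq:action},
\begin{equation}\label{eq:bracket}
\partial_s[u]_t=(1-t)\,g_s\cdot u,\qquad
\partial_i[u]_t=[\partial_iu]_{t\,\mbq_{is}\mbq_{si}}\quad(i\ne s).
\end{equation}
As $y_s=[y_{s-1}]_1$, this gives (a). For (b), take the ordering $i_1,\dots,i_{s-1}$ found
for $y_{s-1}$, let $j=i_r$ be its first term joined to $s$, and put
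$u=\partial_{i_r}\cdots\partial_{i_1}(y_{s-1})$. Then \eqref{eq:bracket} yields
\[
\partial_s\,\partial_{i_r}\cdots\partial_{i_1}(y_s)=(1-\mbq_{js}\mbq_{sj})\;g_s\cdot u.
\]
All monomials of $u$ have the same letters, so the right side is $u$ times a non-zero
scalar. Inserting $s$ just after $i_r$ therefore gives an ordering as in (b).

Now let $y=y_n$, let $D=\partial_{i_n}\cdots\partial_{i_2}\partial_1$ be given by (b), and
put $\lambda=D(y)\in k^\times$. We have $g_i\cdot y=\mu_iy$ with $\mu_i=\prod_j\mbq_{ij}$.
By \eqref{eq:leibniz} and (a), for $u\in R$,
\[
\partial_1(y^m)=\sum_{a+b=m-1}\mu_1^b\;y^a\,\partial_1(y)\,y^b,\qquad
\partial_i(y^au\,y^b)=\mu_i^b\;y^a\,\partial_i(u)\,y^b\quad(i\ne1).
\]
Since $\mu_1\cdots\mu_n=Q(I)=1$, it follows that
\[
D(y^m)=\sum_{a+b=m-1}(\mu_1\cdots\mu_n)^b\;y^a\,D(y)\,y^b=m\lambda\,y^{m-1}.
\]
By induction $y^m\ne0$ for all $m$, and these elements have distinct degrees.
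\end{proof}

\begin{lem}\label{lem:orbit}
Let $g,h\in G$, and let $g_i=h^igh^{-i}$, $0\le i<n$, be the distinct conjugates of $g$
under $\langle h\rangle$. Assume that they commute with each other, that
$g_0g_1\cdots g_{n-1}=1$, and that $n$ is coprime to $|g|$. Then $\dim\nic(V)=\infty$ for
every Yetter-Drinfeld module $V$ with $V_g\ne0$.
\end{lem}

\begin{proof}
The abelian group generated by the $g_i$ preserves $V_g$, so it has a common eigenvector
$v\in V_g$, say with character $\chi$. Put $I=\{0,\dots,n-1\}$ and
$v_j=h^j\cdot v\in V_{g_j}$ for $j\in I$. These vectors have distinct $G$-degrees, and
$g_ih^j=h^jg_{i-j}$, with subscripts read modulo $n$. So they form a diagonal family, with
\[
\mbq_{ij}=\chi(g_{i-j}),\qquad Q(I)=\chi(g_0g_1\cdots g_{n-1})^n=1.
\]
The translations of $\ZZ/n$ preserve the matrix $(\mbq_{ij})$ and permute the connected
components $J_1,\dots,J_d$ of its diagram transitively. Hence $d$ divides $n$, and
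$Q(J_1),\dots,Q(J_d)$ have a common value $\zeta$. Since $\mbq_{ij}\mbq_{ji}=1$ for $i,j$
in different components, $\zeta^d=Q(I)=1$. Also $\zeta^{|g|}=1$, because every $g_i$ has
order $|g|$. As $d$ and $|g|$ are coprime, $\zeta=1$, and Lemma~\ref{lem:connected}
applies to $(v_j)_{j\in J_1}$.
\end{proof}

\section{Nichols algebras over $\slfq$}

Let $G=\slfq$, where $q$ is a power of the prime $p$, and write $u(b)=\smat1b01$ for
$b\in\cfq$. We begin with the unipotent classes, that is, those of trace $2$, for which
the parity of $q$ plays no role.

\begin{prop}\label{pr:unipotent}
If $q>3$ and $\cC$ is a unipotent class, then $\dim\nic(\cC,\rho)=\infty$ for all $\rho$.
\end{prop}

\begin{proof}
A unipotent matrix fixes a non-zero vector, which can be completed to a basis of
determinant $1$. So $\cC$ contains some $g=u(b)$. If $b=0$, apply Lemma~\ref{lem:orbit}
with $h=1$ and $n=1$. Otherwise $|g|=p$. Since $q>3$, there is $a\in\cfq^\times$ with
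$a^2\ne1$. Let $h=\smat a00{a^{-1}}$. The conjugates $g_i=h^igh^{-i}=u(a^{2i}b)$ commute.
Their number $n$ is the order of $a^2$, which divides $q-1$ and so is coprime to $p$.
Finally,
\[
g_0g_1\cdots g_{n-1}=u\Bigl(b\,\frac{a^{2n}-1}{a^2-1}\Bigr)=1,
\]
and Lemma~\ref{lem:orbit} applies.
\end{proof}

\subsection{The case $q$ even}\label{ss:even}
The value $q=2$ must be excluded: the group is then $\mathbb{S}_3$, whose transpositions
support a Nichols algebra of dimension $12$ \cite{MS}.

\begin{prop}\label{pr:even}
If $q>2$ is even, then $\dim\nic(\cC,\rho)=\infty$ for all $\cC$ and $\rho$.
\end{prop}

\begin{proof}
By Proposition~\ref{pr:unipotent} we may assume that the elements of $\cC$ have trace
$t\ne0$. Their characteristic polynomial $X^2+tX+1$ has two distinct roots in
$\mathbb{F}_{q^2}^\times$, so their order divides the odd number $q^2-1$. They are
conjugate in $\glfq$ to the companion matrix $g=\smat011t$. Every element of $\cfq$ is a
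square, so the conjugating matrix can be scaled to have determinant $1$, and $g\in\cC$.
For $h=\smat0110\in G$ we have
\[
hgh^{-1}=\mat t110=g^{-1}\ne g,
\]
and Lemma~\ref{lem:orbit} applies with $n=2$.
\end{proof}

\subsection{The case $q$ odd}\label{ss:odd}
The value $q=3$ must also be excluded. Heckenberger, Lochmann and Vendramin found a
Nichols algebra of dimension $5184$ over the tetrahedron rack
\cite[Proposition~36]{HLV}. It is realized over the finite enveloping group of that rack
(see \cite[\S6]{HS}), which is $\mathbf{SL}(2,\mathbb{F}_3)$, and its support is a class
of elements of order $3$, hence unipotent.

Table~\ref{ta:odd} lists the conjugacy classes for odd $q$ (see \cite[\S5.2]{FH}),
numbered as in \cite{FGV1}. In it, $\varepsilon$ is a fixed non-square of $\cfq$.

\begin{table}[ht]
\caption{Types of conjugacy classes of $\slfq$ for odd $q$.}\label{ta:odd}
\renewcommand{\arraystretch}{1.6}
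\begin{tabular}{|c|c||c|l|}
\hline
Type & Representative & Type & Representative\\ \hline
$\cC_1$ & $\smat1001$ & $\cC_5$ & $\smat{-1}10{-1}$\\ \hline
$\cC_2$ & $\smat{-1}00{-1}$ & $\cC_6$ & $\smat{-1}{\varepsilon}0{-1}$\\ \hline
$\cC_3$ & $\smat1101$ & $\cC_7$ &
  $\smat x00{x^{-1}}$, \ $x\in\cfq^\times\setminus\{\pm1\}$\\ \hline
$\cC_4$ & $\smat1{\varepsilon}01$ & $\cC_8$ &
  $\smat0{-1}1{x+x^{-1}}$, \ $x\in\mathbb{F}_{q^2}\setminus\cfq$, $x^{q+1}=1$\\ \hline
\end{tabular}
\end{table}

\begin{proof}[Proof of the Theorem]
For even $q$ this is Proposition~\ref{pr:even}. For odd $q$, the classes to be discarded
are $\cC_1$, $\cC_3$ and $\cC_4$. They are unipotent, so Proposition~\ref{pr:unipotent}
applies.
\end{proof}

\begin{rem}
Lemma~\ref{lem:connected} also recovers the result of \cite{AZ} that $\rho(g)=-1$ whenever
$\dim\nic(\cC,\rho)<\infty$ and $g\in\cC$ satisfies $hgh^{-1}=g^{-1}$ for some $h$. Indeed,
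$g$ acts on $V_g$ by a scalar $\alpha$, and the lemma applied to a single non-zero
$v\in V_g$ shows that $\alpha\ne1$. If $\alpha^2\ne1$, then $v,\,h\cdot v$ is a diagonal
family with matrix $\smat{\alpha}{\alpha^{-1}}{\alpha^{-1}}{\alpha}$, which the lemma
forbids. This gives the conditions on $\rho$ found in \cite{FGV1} for the real classes
$\cC_2$, $\cC_7$ and $\cC_8$. The separate results of that paper on the characters for
$\cC_5$ and $\cC_6$, and on $\glfq$, are not part of the Theorem and are not treated here.
\end{rem}

\end{document}
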